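\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\Hhat}{\widehat{\mathbb H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\mesh}{\operatorname{mesh}}

\title{The space-filling threshold for Loewner evolution\\ driven by a H\"older-$1/2$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

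\begin{abstract}
We consider the chordal Loewner equation with a real driving function satisfying $|U_t-U_s|\le C|t-s|^{1/2}$. Lind and Rohde showed that such a function can generate a space-filling curve if $C$ is large, but not if $C<4.0001$, and left the threshold undetermined. We show that the threshold is $10/\sqrt6=4.0824\ldots$. If $C\le 10/\sqrt6$, then real points are absorbed at only countably many times, and a generated curve has empty interior. For each $C>10/\sqrt6$, there is a driving function whose curve visits every point of the closed half-plane.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

The Loewner equation driven by $\sqrt\kappa$ times a Brownian motion generates a random curve, SLE$_\kappa$. This curve stops being simple when $\kappa$ passes $4$ and becomes space-filling at $\kappa=8$~\cite{RS05,Law05}. The deterministic driving functions with the same scaling as Brownian motion are those for which
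\[
\|U\|:=\sup_{s<t}\frac{|U_t-U_s|}{\sqrt{t-s}}<\infty .
\]
Both transitions have counterparts in this class.
\begin{itemize}
\item Marshall and Rohde~\cite{MR05} proved that $U$ generates a simple curve if $\|U\|$ is small. Lind~\cite{Lin05} found the sharp condition $\|U\|<4$. The examples at norm $4$ and above are square-root functions, whose curves were computed by Kager, Nienhuis and Kadanoff~\cite{KNK04} and studied further by Lind, Marshall and Rohde~\cite{LMR10}.
\item Lind and Rohde~\cite{LR12} proved that there is a separate, second transition. They showed that the Hilbert curve has a driving function of finite norm, and that a curve with non-empty interior requires norm at least $4.0001$.
\end{itemize}
The location of the second transition was left open in~\cite{LR12}. Zhang and Zinsmeister~\cite{ZZ18} later analyzed the local behavior of the driving function at times when real points are absorbed. We are not aware of a better lower bound for the threshold, or of any explicit upper bound. In this paper we find its exact value.

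Our approach resembles the way in which Gwynne and Pfeffer~\cite{GP22} identify the phases of Loewner evolution driven by complex Brownian motion. They follow one point in a time parametrization in which its rescaled motion is stationary, and decide whether the point is swallowed or hit from the sign of a growth rate. Their paper does not treat the deterministic problem. Here the driving function is ours to choose, so we can steer a point from a stationary regime with one sign to a stationary regime with the other. The threshold turns out to be the cost of doing so without letting the neighbors of the point escape.

\subsection{Basic definitions}

Let $\HH$ be the upper half-plane, and let $\Hhat=\Hbar\cup\{\infty\}$ with the spherical metric.

\begin{defn}[Centered Loewner chain]
Let $U$ be a continuous real function on an interval. For a time $s$ and $z\in\Hbar\setminus\{0\}$, let $f_{s,t}(z)$ solve
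\begin{equation}\label{eqn-loewner}
f_{s,t}(z)=z+\int_s^t\frac{2\,du}{f_{s,u}(z)}-(U_t-U_s)
\end{equation}
until the \emph{absorbing time} $T_s(z)\in(s,\infty]$ at which it reaches $0$. The \emph{hull} is $K_{s,t}=\{z\in\HH:T_s(z)\le t\}$. The map $f_{s,t}:\HH\setminus K_{s,t}\to\HH$ is conformal, and we write $F_{s,t}$ for its inverse. We omit $s$ when $s=0$.
\end{defn}

We say that $U$ \emph{generates} a continuous curve $\gamma$ in $\Hbar$ if, for each $t$, the set $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma([0,t])$.

\begin{defn}[Capture time]
A finite time $T$ is a \emph{capture time} if $T=T_s(x)$ for some $s<T$ and some $x\in\RR\setminus\{0\}$.
\end{defn}

\subsection{Main results}

Throughout the paper,
\[
c_*:=\frac{10}{\sqrt6}=4.0824\ldots .
\]

\begin{thm}[The space-filling threshold]\label{thm-main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{item-below} If $\|U\|\le c_*$ and $U$ generates a curve $\gamma$, then the range of $\gamma$ has empty interior.
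\item\label{item-above} For each $C>c_*$, there exists $U:[0,\infty)\to\RR$ with $\|U\|\le C$ which generates a curve whose range is $\Hbar$.
\end{enumerate}
\end{thm}

We deduce part~\ref{item-below} from our second result, which does not assume that there is a curve.

\begin{thm}[Capture times]\label{thm-countable}
If $\|U\|\le c_*$, then $U$ has at most countably many capture times.
\end{thm}

Let us explain where the constant comes from. For $c>4$, set
\begin{equation}\label{eqn-constants}
\xi_\pm=\frac{c\pm\sqrt{c^2-16}}2,\qquad \beta=\frac{\sqrt{c^2+16}-c}2,\qquad \theta=\frac{\xi_-}{\xi_+},
\end{equation}
so that $\xi_++\xi_-=c$, $\xi_+\xi_-=4$ and $\beta(\beta+c)=4$. In~\cite{GP22}, time is measured by $\int|f_t(z)|^{-2}\,dt$. An absorbed point is swallowed if $\log(|f_t(z)|/|f_t'(z)|)$ grows at a positive rate in this parametrization, and is hit if the rate is negative. For $U_t=-c\sqrt{T-t}$, equation~\eqref{eqn-loewner} has two solutions which are stationary after rescaling, namely $\xi_\pm\sqrt{T-t}$. Their rates are $2-\xi_\pm^2/2$. Since $\xi_-<2<\xi_+$, this one driving function has both a \emph{swallowing trajectory} $\xi_-\sqrt{T-t}$ and a \emph{hitting trajectory} $\xi_+\sqrt{T-t}$. Relative to the scale $\sqrt{T-t}$, the first attracts its neighbors and the second repels them.

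As in~\cite{LR12}, a space-filling curve must have distinct capture times which are very close together. Rescale two of them to be $0$ and $1$, and let $h=U_1-U_0$. The point captured first must pass from the swallowing trajectory aimed at time $1$ to the hitting trajectory aimed at time $0$. This requires $h^2\le\xi_+^2-\xi_-^2$. Capturing the second point afterwards requires $h^2\ge\beta^2+\xi_-^2$. At $c=c_*$,
\begin{equation}\label{eqn-critical}
(\xi_+,\xi_-,\beta)=(6,4,2)/\sqrt6 ,
\end{equation}
and the two bounds coincide. Since $\xi_+$ increases with $c$ while $\xi_-$ and $\beta$ decrease,
\begin{equation}\label{eqn-threshold}
c>c_*\quad\Longleftrightarrow\quad \xi_+^2-\xi_-^2>\beta^2+\xi_-^2 .
\end{equation}

For part~\ref{item-above}, we take a region which is about to be swallowed and wait until it has collapsed onto the swallowing trajectory. We then move it to a hitting trajectory, which makes the curve cut through it. By~\eqref{eqn-threshold}, all of the resulting pieces can still be swallowed. Iterating at widely separated scales makes the pieces small and barely changes the norm.

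\section{Context and basic properties}

Section~\ref{sec-general} collects general facts about Loewner chains. Section~\ref{sec-sqrt} recalls the explicit solution for a square-root driving function, and describes how the swallowed region collapses.

\subsection{Basic properties of Loewner chains}\label{sec-general}

The following facts are standard; see~\cite[Chapters 3 and 4]{Law05} and~\cite[Chapters 1 and 2]{Pom92}.
\begin{itemize}
\item \textbf{Symmetries.} Replacing $U_t$ by $rU_{t/r^2}$ dilates the hulls by $r$. Replacing $U$ by $-U$ reflects them in the imaginary axis. Neither operation changes $\|U\|$.
\item \textbf{Size.} We have $K_{s,t}\ne\emptyset$ for $s<t$. If $\|U\|\le C$, there is $R=R(C)$ such that
\begin{equation}\label{eqn-size}
K_{s,t}\subset\{|z|\le R\sqrt{t-s}\}\quad\text{and}\quad \sup_{z\in\HH}|F_{s,t}(z)-z|\le R\sqrt{t-s}.
\end{equation}
\item \textbf{Concatenation.} We have $F_t=F_s\circ F_{s,t}$ and $K_t=K_s\cup F_s(K_{s,t})$. If $U|_{[0,s]}$ generates a curve, then $F_s$ extends to a uniformly continuous map on $\Hbar$. If also $U|_{[s,t]}$ generates a curve $\eta$, then $U|_{[0,t]}$ generates the first curve followed by $F_s\circ\eta$.
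\item \textbf{Smooth driving functions.} If $U$ is smooth on $[s,t]$, then $K_{s,t}$ is a simple curve, which $U|_{[s,t]}$ generates~\cite{MR05}.
\end{itemize}

\begin{lem}\label{lem-limit}
Suppose that $U^n$ generates $\gamma^n$, and that $U^n\to U$ and $\gamma^n\to\gamma$ uniformly on $[0,\tau]$. Then $U$ generates $\gamma$.
\end{lem}
\begin{proof}
The maps $F_t^n$ converge to $F_t$ locally uniformly in $\HH$. By Carath\'eodory's kernel theorem, $\HH\setminus K_t$ is the kernel of the domains $\HH\setminus K^n_t$ with respect to a point far from the origin. These domains are the unbounded components of $\HH\setminus\gamma^n([0,t])$. Since $\gamma^n\to\gamma$ uniformly, their kernel is the unbounded component of $\HH\setminus\gamma([0,t])$.
\end{proof}

\begin{lem}\label{lem-real}
Let $U$ be defined on $[0,\infty)$. For $x\in\RR\setminus\{0\}$, we have $T_s(x)=\liminf_{\HH\ni w\to x}T_s(w)$.
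\end{lem}
\begin{proof}
Continuous dependence on the initial condition gives ``$\le$''. Conversely, suppose that a half-disk centered at $x$ is disjoint from $K_{s,u}$. For $t\le u$, the map $f_{s,t}$ extends by reflection to a univalent map on the full disk. Since $\operatorname{Im}f_{s,t}\ge\operatorname{Im}f_{s,u}$ on the half-disk, $f_{s,t}'(x)\ge f_{s,u}'(x)>0$. For $t<u$, the image of the disk omits $0$, because it is disjoint from $K_{t,u}$, which accumulates at $0$. By the Koebe quarter theorem, $|f_{s,t}(x)|$ is bounded below for $t<u$. Hence $T_s(x)\ge u$.
\end{proof}

\subsection{The square-root driving function}\label{sec-sqrt}

The formulas in this paragraph and the next go back to~\cite{KNK04,LMR10}. Let $c>4$ and suppose that $U_t=U_T-c\sqrt{T-t}$ on $[s,T]$. In the variable $r=\sqrt{T-t}$, a solution $Z$ of~\eqref{eqn-loewner} satisfies $dZ/dr=c-4r/Z$. Hence $\frac{d}{dr}\log(Z-\xi_\pm r)=\xi_\mp/Z$, and
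\begin{equation}\label{eqn-k}
k_r(Z):=\frac{Z-\xi_+r}{(Z-\xi_-r)^\theta}
\end{equation}
is constant along solutions. For $r>0$, this is a Schwarz--Christoffel map from $\HH$ onto $\HH$ minus the ray of argument $\pi(1-\theta)$ from $k_r(0)$ to $\infty$. As $r\to0$, the tip of the ray tends to $0$, and $k_0(Z)=Z^{1-\theta}$. We write
\[
\Sigma:=\{0\le\arg z\le\pi(1-\theta)\}\cup\{0,\infty\}.
\]

It follows that $U|_{[T-r^2,T]}$ generates a simple arc which joins $0$ to $\xi_+r$ through $\HH$. This arc and $[0,\xi_+r]$ bound a closed Jordan domain $B_r=rB_1$, and $K_{T-r^2,T}=B_r\cap\HH$. The map $k_r$ takes $\HH\setminus B_r$ onto the interior of $\Sigma$, and takes $B_r$ onto the closed complementary sector. So
\[
\chi_r(w):=(k_r|_{B_r})^{-1}(-w^{-\theta})
\]
is a homeomorphism $\Hhat\to B_r$, conformal in $\HH$, with $\chi_r(\infty)=\xi_+r$. Its inverse is
\begin{equation}\label{eqn-chi}
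\chi_r^{-1}(Z)=(Z-\xi_-r)(\xi_+r-Z)^{-1/\theta}.
\end{equation}

Now assume also that $U|_{[0,s]}$ generates a curve. Since $k_r$ is conserved, the continuous map
\begin{equation}\label{eqn-chart}
\phi:=F_{T-r^2}\circ\chi_r:\Hhat\to\Hbar
\end{equation}
does not depend on $r\in(0,\sqrt{T-s}]$. We call $\phi(\Hhat)$ the \emph{bubble} closed at time $T$. It contains the part of the curve drawn during $[s,T]$. The next lemma says that at time $T-r^2$, all of the bubble except a small neighborhood of $\phi(\infty)$ is within distance $O(r^{1/\theta})$ of the swallowing trajectory.

\begin{lem}\label{lem-collapse}
Let $\eta_r=((\xi_+-\xi_-)r)^{1/\theta}$, so that $\eta_r=o(r)$ as $r\to0$. For each $R>0$,
\[
\lim_{r\to0}\ \sup_{Z\in\Hbar,\ |Z|\le Rr}\Big|F_{T-r^2}(Z)-\phi\Big(\frac{Z-\xi_-r}{\eta_r}\Big)\Big|=0 .
\]
\end{lem}
\begin{proof}
Write $w=(Z-\xi_-r)/\eta_r$ and $r_0=\sqrt{T-s}$, and let $N$ be large. If $|w|\ge N$, then
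\[
|k_{r_0}(F_{s,T-r^2}(Z))|=|k_r(Z)|\le\frac{R+\xi_+}{\xi_+-\xi_-}N^{-\theta}.
\]
The only zero of $k_{r_0}$ in $\Hhat$ is $\xi_+r_0$. So $F_{T-r^2}(Z)$ and $\phi(w)$ are both close to $F_s(\xi_+r_0)=\phi(\infty)$ when $N$ is large, uniformly in $r$.

If $|w|\le N$ and $r$ is small, then $Z\in B_r$, since $Z/r$ is close to $\xi_-\in(0,\xi_+)$. By~\eqref{eqn-chi} and~\eqref{eqn-chart}, $F_{T-r^2}(Z)=\phi(w(1+o(1)))$. We conclude by the uniform continuity of $\phi$.
\end{proof}

\section{Capture times at and below the threshold}

In this section we prove Theorem~\ref{thm-countable}, then deduce Theorem~\ref{thm-main}\ref{item-below}. We assume that $\|U\|\le c=c_*$, so the constants are given by~\eqref{eqn-critical}. Extending $U$ by a constant if needed, we take its domain to be $[0,\infty)$. Fix $s\ge0$ and let
\[
E=\{T_s(x):x>0\}\setminus\{\infty\}.
\]

\begin{prop}\label{prop-isolated}
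No point of $E$ is the limit of a strictly decreasing sequence in $E$.
\end{prop}

\subsection{Preliminary lemmas}

For $T=T_s(x)\in E$, we call $g(t)=f_{s,t}(x)+U_t$ a \emph{trajectory captured at $T$}. On $[s,T)$ it satisfies $g>U$ and $\dot g=2/(g-U)$, and it increases to $U_T$.

Suppose that $W\le U$ is continuous, and that $P>W$ solves $\dot P=2/(P-W)$. Then
\begin{equation}\label{eqn-compare}
\frac{d}{dt}(g-P)\ge-\frac{2(g-P)}{(g-W)(P-W)} .
\end{equation}
By Gr\"onwall's inequality, each of the relations $g\ge P$ and $g>P$ persists forward in time. We use three such barriers. With $W_t=U_T-c\sqrt{|T-t|}\le U_t$, they are
\[
P_T^\pm(t)=U_T-\xi_\mp\sqrt{T-t}\quad(t<T),\qquad Q_T(t)=U_T+\beta\sqrt{t-T}\quad(t>T).
\]
Note that $P_T^\pm-W=\xi_\pm\sqrt{T-t}$ are the hitting and swallowing trajectories.

\begin{lem}\label{lem-upper}
If $g$ is captured at $T$, then $g\le P_T^+$ on $[s,T)$.
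\end{lem}
\begin{proof}
Suppose that $\Delta=g-P_T^+$ is positive at some time. From then on,~\eqref{eqn-compare} gives
\[
\dot\Delta\ge-\frac{2\Delta}{\xi_+^2(T-t)}=-\frac{\Delta}{3(T-t)} .
\]
So $\Delta$ is at least a positive constant times $(T-t)^{1/3}$. But $g\le U_T$ gives $\Delta\le\xi_-\sqrt{T-t}$, which is a contradiction as $t\to T$.
\end{proof}

\begin{lem}\label{lem-pair}
If $T$ and $T'=T+\delta$ belong to $E$, with $\delta>0$, then $P_{T'}^-(t)>P_T^+(t)$ at $t=T-4\delta/5$.
\end{lem}
\begin{proof}
Let $g$ be captured at $T'$. Then $g(T)>U_T$, so $g>Q_T$ on $(T,T')$. By Lemma~\ref{lem-upper}, $Q_T<P_{T'}^+$ on this interval. Evaluating at $T+\delta/5$ gives
\[
U_{T'}-U_T>(\beta+2\xi_-)\sqrt{\delta/5}=(3\xi_+-2\xi_-)\sqrt{\delta/5},
\]
where the equality is~\eqref{eqn-critical}. This rearranges to the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-countable} and~\ref{thm-main}\ref{item-below}}

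\begin{proof}[Proof of Proposition~\ref{prop-isolated}]
Suppose that $T\in E$ and $T_j=T+\delta_j\in E$, with $\delta_j\downarrow0$. Let $g$ be captured at $T$. Set $t_j=T-4\delta_j/5$, which exceeds $s$ for large $j$, and let $\Delta_j=P_{T_j}^--g$.

By Lemmas~\ref{lem-upper} and~\ref{lem-pair}, $\Delta_j(t_j)>0$. Since the relation $\Delta_j\le0$ persists forward in time, $\Delta_j>0$ on all of $[s,t_j]$. Sending $j\to\infty$ shows that $g\le P_T^-$ on $[s,T)$. Using Lemma~\ref{lem-pair} again,
\begin{equation}\label{eqn-gap}
\Delta_j(t_j)\ge P_T^+(t_j)-P_T^-(t_j)=(\xi_+-\xi_-)\sqrt{4\delta_j/5}.
\end{equation}
On the other hand, since $\Delta_j>0$ on $[s,t_j]$, inequality~\eqref{eqn-compare} gives there
\[
\dot\Delta_j\le-\frac{2\Delta_j}{\xi_-^2(T_j-t)}=-\frac{3\Delta_j}{4(T_j-t)}.
\]
The numbers $\Delta_j(s)$ are bounded, so $\Delta_j(t_j)=O(\delta_j^{3/4})$. This contradicts~\eqref{eqn-gap}.
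\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-countable}]
By Proposition~\ref{prop-isolated}, $E$ is countable. By reflection, the same holds for negative starting points. Every capture time is of the form $T_s(x)$ with $s$ rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\ref{item-below}]
Suppose that the range of $\gamma$ has non-empty interior. By Baire's theorem, some $\gamma([0,\tau])$ contains an open disk $D\subset\HH$.

We claim that $\gamma(T(z))=z$ for each $z\in D$. The curve does not visit $z$ before time $T(z)$. If it does not visit $z$ at that time either, then $z$ is in the interior of $K_{T(z)}$. When $\gamma$ later visits $z$, it spends an interval of time in this interior. The hull is constant on that interval, which is impossible.

So the points of $D$ are absorbed at distinct times, and we can choose $s$ such that $D$ meets both $K_s$ and its complement. There is then an open interval $I\subset\RR\setminus\{0\}$ with $F_s(I)\subset D$. For $w\in\HH$ close to a point $x\in I$, the claim gives $T_s(w)\le\tau$ and $\gamma(T_s(w))=F_s(w)$. By Lemma~\ref{lem-real}, $T_s(x)\le\tau$ and $\gamma(T_s(x))=F_s(x)$. Since $F_s$ is continuous and not constant on $I$, there are uncountably many capture times. This contradicts Theorem~\ref{thm-countable}.
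\end{proof}

\section{Space-filling curves above the threshold}

In this section we prove Theorem~\ref{thm-main}\ref{item-above}. We fix $c_*<c<C$ and use the notation~\eqref{eqn-constants}.

\begin{defn}[Admissible driving function]
A function $U:[0,\tau]\to\RR$ with $U_0=0$ and $\|U\|<C$ is \emph{admissible} if $[0,\tau]$ can be divided into finitely many closed intervals $[s,T]$, on each of which $U$ is either smooth, or equal to $U_T-c\sqrt{T-t}$, or equal to $U_T+c\sqrt{T-t}$. In the second (resp.\ third) case, $T$ is a \emph{right} (resp.\ \emph{left}) \emph{closing time}.
\end{defn}

By concatenation, an admissible $U$ generates a curve $\gamma$. Each closing time has a bubble, defined in Section~\ref{sec-sqrt} for right closing times and by reflection for left ones. The hull $K_\tau$ is contained in the union of $\gamma([0,\tau])$ and the bubbles. Let $\mesh(U)$ be the largest diameter of a bubble. Most of the section is spent on the following statement.

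\begin{prop}\label{prop-refine}
Let $U$ be admissible on $[0,\tau]$ and let $\ep>0$. There is an admissible $\wt U$ on $[0,\tau]$ such that, with tildes denoting the objects associated with $\wt U$,
\[
\mesh(\wt U)<\ep,\qquad \sup_{[0,\tau]}|\wt\gamma-\gamma|\le\mesh(U)+\ep,\qquad \sup_{\Hbar}|\wt F_\tau-F_\tau|<\ep .
\]
\end{prop}

The proof has two parts. In Section~\ref{sec-lenses}, we show that a domain can be reduced to a small set by removing small lenses one after another, each beginning where the previous one ended. In Section~\ref{sec-cut}, we show that each such removal can be carried out on a bubble, up to a small error, by changing $U$ just before the closing time.

\subsection{Removing lenses from a domain}\label{sec-lenses}

\begin{defn}[Lenses and cuts]
A \emph{lens} is a set $L=M(\Sigma)$, where $M$ is a M\"obius automorphism of $\HH$. Its \emph{first corner} is $M(\infty)$ and its \emph{second corner} is $M(0)$. For $p,p'\in\RR\cup\{\infty\}$, a \emph{cut from $p$ to $p'$} is a homeomorphism $\psi$ from $\Hhat$ onto the closure of $\HH\setminus L$, conformal in $\HH$, where $L$ is a lens with first corner $p$ and second corner $\psi(p')$.
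\end{defn}

Given cuts $\psi_1,\dots,\psi_n$ with lenses $L_1,\dots,L_n$, write $\Psi_j=\psi_1\circ\dots\circ\psi_j$, with $\Psi_0$ the identity. We call the sets $\Psi_{j-1}(L_j)$ the \emph{pieces} and $\Psi_n(\Hhat)$ the \emph{remainder}. The cuts form a \emph{chain from $p_0$ to $p_n$} if each $\psi_j$ is a cut from $p_{j-1}$ to $p_j$.

\begin{lem}\label{lem-chain}
Let $\phi:\Hhat\to\mathbb C$ be continuous, let $p\in\RR\cup\{\infty\}$, and let $\ep>0$. There is a chain starting from $p$ such that the images under $\phi$ of the pieces and of the remainder all have diameter less than $\ep$.
\end{lem}

We first show that the endpoint of a chain can be moved with almost no other effect.

\begin{lem}\label{lem-move}
For any $p\ne p'$ and $\delta>0$, there is a chain from $p$ to $p'$ such that, in the spherical metric, $\Psi_n$ is within $\delta$ of the identity and every piece has diameter less than $\delta$.
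\end{lem}
\begin{proof}
After conjugating by a M\"obius map, we may assume that $p=0$ and $p'=-1$. Let $L$ be the lens with first corner $0$ and second corner $-1$. It is a circular segment with base $[-1,0]$. Let $h$ be the cut from $0$ to $0$ with this lens which satisfies $h(z)=z+O(1)$ at $\infty$. It maps an interval $[0,\ell]$ onto the circular side of $L$, and so
\[
h(z)=z-v+\int_0^\ell\frac{\mu(du)}{u-z}
\]
for some $v\in\RR$ and a non-zero positive measure $\mu$. Since $h(0)=-1$, this formula shows that $v>1$ and that $h(x)\le x-1$ for real $x\notin(0,\ell)$. At every other point of $\Hbar$, the map $h$ strictly increases the imaginary part.

Hence $\infty$ is the only recurrent point of $h:\Hhat\to\Hhat$. By Poincar\'e recurrence, the point mass at $\infty$ is the only invariant probability measure. The Birkhoff averages of a continuous function therefore converge uniformly to its value at $\infty$~\cite[Chapter 6]{Wal82}. Applying this to $h(z)-z$ gives, for the iterates $h^j$,
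\[
\max_{j\le n}\sup_{z\in\Hbar}|h^j(z)-z+jv|=o(n).
\]
For $1\le j\le n$, set $\psi_j(z)=(nv)^{-1}h(nvz+jv)-(j-1)/n$. This is a cut from $-(j-1)/n$ to $-j/n$ whose lens has diameter $O(1/n)$. Moreover, $\Psi_j(z)=(nv)^{-1}h^j(nvz+jv)=z+o(1)$ as $n\to\infty$, uniformly in $z$ and $j$. So a large $n$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-chain}]
It suffices to find a sequence of cuts with the required diameter bounds, whether or not it is a chain. Indeed, we can then insert before each cut a chain from Lemma~\ref{lem-move} which makes the endpoints match. If $\delta$ is small, the strict bounds persist by uniform continuity.

By uniform continuity again, we may assume that $\phi$ is a conformal map onto the unit disk. We choose the cuts one at a time, replacing $\phi$ by $\phi\circ\psi$ after each cut $\psi$. We stop when the closed Jordan domain $\Omega=\phi(\Hhat)$ has diameter less than $\ep$.
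\medskip

\noindent\textit{Step 1: choosing a lens.}
Suppose that $\diam\Omega\ge\ep$. Let $L(x,r)$ be the lens with base $[x-r,x+r]$, and set
\[
A(r)=\sup_{x\in\RR}\area\phi(L(x,r)),\qquad b(r)=\sup_{x\in\RR}\diam\phi([x-r,x+r]).
\]
Both functions are non-decreasing and tend to $0$ as $r\to0$, and $b(r)\to\diam\Omega$ as $r\to\infty$. Clearly $b(2r)\le2b(r)$. Below, $C_1$ and $C_2$ depend only on $\theta$.

We have $A(2r)\le C_1A(r)$. Indeed, $L(x,2r)$ is covered by boundedly many lenses $L(x',r)$ together with a set on which $\operatorname{Im}z$ is comparable to $r$ and $|z-x|=O(r)$. By the Koebe distortion theorem, the image of the latter set has area at most a constant times $\area\phi(L(x,r))$.

The circular sides of the lenses $L(x,\rho)$, $r\le\rho\le2r$, foliate a subset of $L(x,2r)$. By the Cauchy--Schwarz inequality (the length--area method), one of them has an image of length at most $C_2A(2r)^{1/2}$.

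Let $d=\ep/32$ and fix $a>0$ with $C_1C_2\sqrt a<d$. Let $r$ be the smallest integer power of $2$ for which $A(r)>a$ or $b(r)>4d$. Then $A(2r)\le C_1^2a$ and $b(2r)\le16d$. Choose $x$ such that
\begin{equation}\label{eqn-alternative}
\area\phi(L(x,r))>a\quad\text{or}\quad\diam\phi([x-r,x+r])>4d .
\end{equation}
Then choose $\rho\in[r,2r]$ such that the image $\sigma$ of the circular side of $L(x,\rho)$ has length less than $d$. We make a cut with lens $L(x,\rho)$. The image of this lens has diameter at most $17d<\ep$.
\medskip

\noindent\textit{Step 2: the procedure stops.}
The first alternative in~\eqref{eqn-alternative} can occur at most $\pi/a$ times. Let $N(\Omega)$ be the largest number of disjoint closed arcs of $\partial\Omega$ with diameter at least $d$. This number is finite because $\partial\Omega$ is a Jordan curve. It suffices to show that the second alternative decreases it.

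Let $\Omega'$ be the new domain, and take an optimal family of arcs in $\partial\Omega'$. Since $\diam\sigma<d$, each member which meets $\sigma$ contains an endpoint of $\sigma$. So there are at most two such members, and the others lie in $\partial\Omega$. The open arc removed from $\partial\Omega$ has diameter greater than $4d$, so it contains three disjoint closed arcs of diameter at least $d$. Hence $N(\Omega)\ge N(\Omega')-2+3$.
\end{proof}

\subsection{Realizing a cut by a driving function}\label{sec-cut}

Let $T$ be a right closing time. A \emph{marked chart} of its bubble is a pair $(\phi\circ M,M^{-1}(\infty))$, where $\phi$ is the map~\eqref{eqn-chart} and $M$ is a M\"obius automorphism of $\HH$.

\begin{lem}\label{lem-cut}
Let $U$ be admissible, and let $T$ be a right closing time with bubble $\Omega$ and marked chart $(\phi,p)$. Let $\psi$ be a cut from $p$ to $p'$ with lens $L$. For each small enough $\delta>0$, there is an admissible $\wt U$, equal to $U$ outside $(T-\delta,T)$, with the following properties.
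\begin{enumerate}[label=(\roman*)]
\item\label{item-chart} Its closing times are those of $U$ and two new times $T_1<T_2$ in $(T-\delta,T)$. The time $T_1$ is a right closing time, and its bubble has a marked chart $(\wt\phi,p')$ with $\sup|\wt\phi-\phi\circ\psi|<\delta$.
\item\label{item-lens} The bubbles of $\wt U$ at $T_2$ and $T$ lie in the $\delta$-neighborhood of $\phi(L)$.
\item\label{item-curve} The set $\wt\gamma((T-\delta,T))$ lies in the $\delta$-neighborhood of $\Omega$.
\item\label{item-map} $\sup_{\Hbar}|\wt F_T-F_T|<\delta$.
\end{enumerate}
\end{lem}

By~\ref{item-map} and concatenation, the curve after time $T$, the later bubbles and the map $F_\tau$ all move by less than $\delta$.

We first describe the modification at unit scale. This is the only place where we use $c>c_*$. For $a>0$ and $\alpha>1$, let $S=\alpha^2-1$ and $h=c(\alpha-1)$, and define for $t\le S$
\[
W_t=h-c\sqrt{S-t},\qquad
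V_t=\begin{cases}c\sqrt{a-t}-c\sqrt a,&0\le t\le a,\\ -c\sqrt{|t|},&\text{otherwise.}\end{cases}
\]
When $\alpha=1/\theta$, the swallowing trajectory of $W$ meets the hitting trajectory of $V$ at time $-1$, at the point $\xi_+$.

\begin{lem}\label{lem-detour}
There are $a,\delta_0>0$ such that the following holds for all $\alpha$ close enough to $1/\theta$.
\begin{enumerate}[label=(\alph*)]
\item The function $\max(V,W)$ has norm at most $c$. For some $b\in(a,S)$, it equals $V$ on $[-1,b]$ and $W$ elsewhere.
\item Its hull $K_{-1,S}$ contains $\{Z\in\HH:|Z-\xi_+|<\delta_0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\le s\le a\le t$, concavity gives $\sqrt t-\sqrt a\le\sqrt{t-s}-\sqrt{a-s}$, so $V_s-V_t\le c\sqrt{t-s}$. Thus $V$ has norm $c$ on each side of $0$. It increases on one side and decreases on the other, so $\|V\|=c$. A maximum of two functions of norm $c$ has norm at most $c$.

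The function $-c\sqrt{|t|}-W_t$ is strictly increasing on $(-\infty,0]$ and vanishes at $-1$. It is strictly decreasing on $[0,S]$ and vanishes at some $b\in(0,S)$, which depends continuously on $\alpha$ and not on $a$. Since $V_t\ge-c\sqrt{|t|}$, assertion (a) holds as soon as $a<b$.

For (b), we follow a point $Z\in\HH$ near $\xi_+$ for as long as it is not absorbed. By Section~\ref{sec-sqrt}, at time $0$ it is at $k_1(Z)^{1/(1-\theta)}$, which is near $0$. The hull $K_{0,a}$ is the reflection of $B_{\sqrt a}\cap\HH$, with base $[-\xi_+\sqrt a,0]$. So if the point survives until time $a$, it is then near the image $y_a>0$ of the boundary point $0$. By scaling, $y_a$ is a constant times $\sqrt a$.

On $[a,\infty)$, the function $(\beta+c)\sqrt t$ solves~\eqref{eqn-loewner} with driving function $-c\sqrt t$. Let $y_t$ be the solution started from $y_a$. It stays positive, and the distance between two positive solutions is non-increasing. Since $c\sqrt b=-W_b$, we get
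\begin{equation}\label{eqn-y}
y_b=\beta\sqrt b-h+c\sqrt{S-b}+O(\sqrt a).
\end{equation}
When $\alpha=1/\theta$, we have $h^2/S=c^2(1-\theta)/(1+\theta)=\xi_+^2-\xi_-^2$. By~\eqref{eqn-threshold} and the Cauchy--Schwarz inequality,
\[
h>\sqrt{(\beta^2+\xi_-^2)S}\ge\beta\sqrt b+\xi_-\sqrt{S-b}.
\]
By~\eqref{eqn-y}, we can therefore fix $a\in(0,b)$ so small that $0<y_b<\xi_+\sqrt{S-b}$. Then $K_{b,S}=B_{\sqrt{S-b}}\cap\HH$ contains a half-disk centered at $y_b$. Its radius can be taken uniform for $\alpha$ near $1/\theta$, since $b$ and $S$ are continuous in $\alpha$. The flow before time $b$ does not depend on $\alpha$. So if $\delta_0$ is small, our point is in this half-disk at time $b$ unless it has already been absorbed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-cut}]
After composing with M\"obius maps, we may assume that $\phi$ is the map~\eqref{eqn-chart}, that $p=p'=\infty$, and that for some $x\in\RR$,
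\[
L=x+\Sigma,\qquad\psi(w)=x-w^{-\theta}.
\]
Let $[s,T]$ be an interval on which $U_t=U_T-c\sqrt{T-t}$, and let $\delta<T-s$. The construction depends on a small parameter $r$, and $o(1)$ refers to $r\to0$.
\medskip

\noindent\textit{Step 1: definition of $\wt U$.}
With $\eta_r$ as in Lemma~\ref{lem-collapse}, set
\[
t_0=T-r^2,\qquad X=\xi_-r+\eta_rx,\qquad \rho=X/\xi_+,\qquad T_1=t_0+\rho^2 .
\]
Then $\alpha:=r/\rho\to1/\theta$, so Lemma~\ref{lem-detour} applies. On $[s,T]$ we have $U_t=U_{t_0}+c\rho+\rho W_{(t-T_1)/\rho^2}$. We define $\wt U$ on $[s,T]$ by replacing $W$ with $\max(V,W)$ in this formula, and set $\wt U=U$ elsewhere. Then $\wt U=U$ outside $(t_0,T)$. There is a new right closing time $T_1$ and a new left closing time $T_2=T_1+a\rho^2$.

Let us check that $\|\wt U\|<C$. On $[s,T]$ the norm is at most $c$. For $t\in[t_0,T]$, we have $U_t\le\wt U_t\le U_T$, because $V\le0<h$. Hence for $u>T$,
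\[
|\wt U_t-U_u|\le\max(|U_t-U_u|,|U_T-U_u|)\le\|U\|\sqrt{u-t}.
\]
For $u<s$, the difference $t-u$ is bounded below and $|\wt U_t-U_t|\le cr$. So $\|\wt U\|\le\|U\|+o(1)$, and $\wt U$ is admissible for small $r$.
\medskip

\noindent\textit{Step 2: the new bubbles.}
Let $R$ be as in~\eqref{eqn-size} and let $D_r=\{Z\in\Hbar:|Z|\le Rr\}$. This set contains both $K_{t_0,T}$ and $\wt K_{t_0,T}$. With $\lambda=\eta_r(X-\theta X)^{-\theta}$, formula~\eqref{eqn-k} reads
\[
\frac{k_\rho(Z)}\lambda=\frac{Z-X}{\eta_r}\Big(\frac{X-\theta X}{Z-\theta X}\Big)^\theta .
\]
The last factor is $1+o(1)$ when $|Z-X|\le\sqrt{r\eta_r}$, and its modulus is bounded below on $D_r$. So the spherical distance between $k_\rho(Z)/\lambda$ and $(Z-X)/\eta_r$ is $o(1)$, uniformly on $D_r$. By Lemma~\ref{lem-collapse},
\begin{equation}\label{eqn-key}
F_{t_0}(Z)=\phi\Big(x+\frac{Z-X}{\eta_r}\Big)+o(1)=\phi\Big(x+\frac{k_\rho(Z)}\lambda\Big)+o(1)\quad\text{uniformly on }D_r .
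\end{equation}

The map $\wt\phi(w)=F_{t_0}(\chi_\rho(\lambda^{-1/\theta}w))$, with the point $\infty$, is a marked chart of the bubble at $T_1$. For $Z=\chi_\rho(\lambda^{-1/\theta}w)$ we have $k_\rho(Z)/\lambda=-w^{-\theta}$, so~\eqref{eqn-key} gives~\ref{item-chart}.

The bubbles at $T_2$ and $T$ are contained in the image under $F_{t_0}$ of the closure of $(D_r\cap\HH)\setminus B_\rho$. On this set $k_\rho$ takes values in $\Sigma$, so~\eqref{eqn-key} gives~\ref{item-lens}.

Finally, $\wt\gamma([s,t_0])\subset\Omega$ and $\wt\gamma([t_0,T])\subset F_{t_0}(D_r)$, so~\eqref{eqn-key} gives~\ref{item-curve}.
\medskip

\noindent\textit{Step 3: the map at time $T$.}
Let $z\in\HH$ and $Z=\wt F_{t_0,T}(z)$, so that $\wt F_T(z)=F_{t_0}(Z)$.

If $Z\notin D_r$, then $Z=F_{t_0,T}(z')$ for some $z'\in\HH$, and $|z-z'|\le2Rr$ by~\eqref{eqn-size}. Thus $\wt F_T(z)=F_T(z')=F_T(z)+o(1)$.

If $Z\in D_r$, then $|z|\le2Rr$, so $F_T(z)=F_T(0)+o(1)=\phi(\infty)+o(1)$. Since $Z\notin\wt K_{t_0,T}$, Lemma~\ref{lem-detour}(b) gives $|Z-X|\ge\delta_0\rho$. As $\rho/\eta_r\to\infty$, we get from~\eqref{eqn-key} that $\wt F_T(z)=\phi(\infty)+o(1)$ as well.

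The errors are uniform in $z$, which proves~\ref{item-map}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}\ref{item-above}}

\begin{proof}[Proof of Proposition~\ref{prop-refine}]
We first treat one right closing time $T$, with bubble $\Omega$ and marked chart $(\phi,p)$. Let $\psi_1,\dots,\psi_n$ be the chain given by Lemma~\ref{lem-chain}, with $\ep/2$ in place of $\ep$. Apply Lemma~\ref{lem-cut} $n$ times, with errors at most $\delta$. The $j$th application uses the cut $\psi_j$, and for $j\ge2$ it acts on the marked chart produced by~\ref{item-chart} in the previous application. After $j$ steps, this chart is within $j\delta$ of $\phi\circ\Psi_j$.

The two other bubbles created in step $j$ lie within $j\delta$ of $\phi(\Psi_{j-1}(L_j))$, and each later step moves them by at most $\delta$. So $\Omega$ is replaced by finitely many bubbles of diameter at most $\ep/2+2n\delta$.

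The driving function changes only in $(T-n\delta,T)$. The other bubbles, the map $F_\tau$, and the curve outside this interval move by at most $n\delta$. For small $\delta$, the original curve lies in $\Omega$ during this interval, and by~\ref{item-curve} and~\ref{item-map} the new curve lies within $n\delta$ of $\Omega$. So in this interval the curve moves by at most $\diam\Omega+n\delta$.

Left closing times are treated by reflection. We now treat the finitely many closing times of the original $U$ one after another. Since $\delta$ is chosen after $n$, we can make the intervals $(T-n\delta,T)$ disjoint and the sum of the errors $n\delta$ less than $\ep/10$. This gives the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\ref{item-above}]
\textit{Step 1: filling a half-disk.}
Let $U^0$ equal $c-c\sqrt{1-t}$ on $[0,1]$, and continue it by $c-c\sqrt{\tau-1}+c\sqrt{\tau-t}$ on $[1,\tau]$. It increases and then decreases, so it has norm $c$ and is admissible. Points of $\HH$ near $0$ which survive until time $1$ are then near a fixed negative real number. Choose $\tau$ so large that this number exceeds $-\xi_+\sqrt{\tau-1}$. Then $K^0_\tau$ contains a half-disk centered at $0$, of radius $2\delta_1$, say.

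Apply Proposition~\ref{prop-refine} repeatedly, with $\ep=2^{-n}\delta_1$ at stage $n\ge1$, to obtain $U^1,U^2,\dots$. The curves $\gamma^n$ converge uniformly to a curve $\gamma$, and the maps $F_\tau^n$ converge uniformly on $\Hbar$. By the Arzel\`a--Ascoli theorem, a subsequence of $U^n$ converges uniformly to some $U$ with $\|U\|\le C$. By Lemma~\ref{lem-limit}, $U$ generates $\gamma$, and $F_\tau=\lim F^n_\tau$. Since $|F_\tau-F_\tau^0|\le\delta_1$, the hull $K_\tau$ contains the open half-disk of radius $\delta_1$ centered at $0$.

We claim that $K_\tau\subset\gamma([0,\tau])$. Let $z\in\HH\setminus\gamma([0,\tau])$. Every point of $K^n_\tau$ is within $\mesh(U^n)$ of $\gamma^n([0,\tau])$, so $z\in F^n_\tau(\HH)$ for large $n$. By uniform convergence, $z\in F_\tau(\Hbar)$. Since $F_\tau(\RR)\subset\RR\cup\gamma([0,\tau])$, it follows that $z\in F_\tau(\HH)$, that is, $z\notin K_\tau$.
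\medskip

\noindent\textit{Step 2: filling the half-plane.}
As $C>c_*$ was arbitrary, we may take the function $U$ of Step 1 to have $\|U\|<C$. Suppose that we have a driving function on a compact interval, of norm less than $C$, which generates a curve covering its final hull. Append a constant stretch of length $\ell$, ending at a time $u$, and then the increments of $MU_{\cdot/M^2}$.

If $\ell$ is large compared with the squared oscillation of the initial part, the norm is still less than $C$, whatever the value of $M$. By concatenation, the new function generates a curve which covers its final hull $K_u\cup F_u(MK_\tau)$. Since $F_u(z)-z$ is bounded, this hull contains any given half-disk centered at $0$ once $M$ is large. Repeating this gives a driving function on $[0,\infty)$ of norm at most $C$, whose curve covers each closed half-disk in finite time.
\end{proof}

\section{Open problems}

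Theorem~\ref{thm-main}\ref{item-below} rules out interior points, but does not bound the area of the curve.

\begin{ques}
What is the infimum of $\|U\|$ over driving functions which generate a curve of positive area? By~\cite{MR05,Lin05} and Theorem~\ref{thm-main}, it lies in $[4,c_*]$.
\end{ques}

Our construction separates successive scales very widely, and gives no useful modulus of continuity.

\begin{ques}
For each $C>c_*$, can the curve in Theorem~\ref{thm-main}\ref{item-above} be chosen to be locally H\"older continuous?
\end{ques}

The proof of Theorem~\ref{thm-countable} uses the ordering of the real line, which is not available for the complex driving functions of~\cite{GP22}.

\begin{ques}
What is the infimum of $\|U\|$ over complex driving functions for which every point of some open set is hit, rather than swallowed, by the left hulls?
\end{ques}

\end{document}
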